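\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\hH}{\widehat{\mathrm H}}
\newcommand{\rH}{\mathrm H}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Br}{Br}
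\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Gradings on a block are detected by its cohomology variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a $\Z$-grading on a block of a finite group algebra is inner if it acts trivially on the cohomology variety of the block. The proof uses a Tate construction to show that the internal degrees occurring in Hochschild homology are closed under multiplication by $p$. For a block with abelian defect group, Brou\'e's conjecture predicts that its outer automorphism group has the same rank as that of its Brauer correspondent. As a consequence of our main result, we obtain the predicted upper bound for all such blocks and all primes, without the classification of finite simple groups.
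\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gradings on blocks and motivation}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $B$ be a block of the group algebra $kG$ of a finite group. A $\Z$-grading on $B$ is the same thing as a cocharacter $\Gm\to\Aut(B)$. Hence the number of essentially independent gradings on $B$ is the \emph{rank} of the algebraic group $\Out^0(B)$, that is, the dimension of its maximal tori. The group $\Out^0(B)$ is invariant under derived equivalences \cite{HS,Rou2} and under stable equivalences of Morita type \cite{Rou2}. Rouquier observed that Brou\'e's abelian defect group conjecture \cite{Bro} therefore makes predictions about gradings on blocks \cite[\S3.2]{Rou1}. In particular, when the defect group is abelian, it predicts the rank of $\Out^0(B)$ in terms of local data.

The difficulty in checking such a prediction is that a grading on $B$ need not be related to the group $G$. It is not assumed to be compatible with the group basis, the coproduct, or the local subgroups. This article gives a way to control arbitrary gradings by local data. It applies to all blocks, whatever their defect groups.

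\subsection{Main theorem}
We refer to the degrees of a $\Z$-grading on $B$ as \emph{weights}, to distinguish them from homological degrees. A grading is \emph{inner} if its cocharacter takes values in $\Inn(B)$. Any grading induces weights on the Hochschild cohomology $\HH^*(B)$ and on its reduced quotient
\[
R(B)=\HH^*(B)/\text{(nilpotent elements)}.
\]
The latter is the coordinate ring of the \emph{cohomology variety} of $B$. By a theorem of Linckelmann, recalled as Theorem \ref{thm:linck}, it depends only on a defect group of $B$ and its fusion system.

\begin{theorem}\label{main}
Let $B$ be a block of a finite group algebra over $k$. For a $\Z$-grading on $B$, the following are equivalent.
\begin{enumerate}
\item The grading is inner.
\item $\HH^2(B)$ is concentrated in weight zero.
\item Only finitely many weights occur in $\HH^*(B)$.
\item $R(B)$ is concentrated in weight zero.
\end{enumerate}
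Consequently, the kernel of the action of $\Out^0(B)$ on $R(B)$ has unipotent identity component.
\end{theorem}

No positivity is assumed: the weights on $B$ may have both signs.

\subsection{Outline of the proof}
The main implication is (4)$\Rightarrow$(1). We obtain it in three steps.

{\it Step 1:} If (4) holds, then finite generation of $\HH^*(B)$ and the symmetry of $B$ show that only finitely many weights occur in Hochschild \emph{homology} $\HH_*(B)$ (Lemmas \ref{lem:duality} and \ref{lem:bounded}).

{\it Step 2:} If a weight $w$ occurs in $\HH_*(B)$, then so does $pw$ (Theorem \ref{thm:frobenius}). To prove this we subdivide the Hochschild complex so that a cyclic group $C$ of order $p$ acts on it, and we take Tate cohomology of $C$. The construction depends only on the algebra, so it is compatible with every grading. However, it can be computed in the group basis, where it satisfies a localization theorem (Proposition \ref{prop:density}). Together with Step 1, this puts all of $\HH_*(B)$ and $\HH^*(B)$ in weight zero.

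{\it Step 3:} If $\HH^2(B)$ has weight zero, then the grading lifts to the corresponding block over the Witt vectors of $k$. All derivations of that block are inner, and this forces the grading to be inner (Proposition \ref{prop:rigid}).

\subsection{Application to the rank of the outer automorphism group}
Let $D$ be a defect group of $B$ and $\calF$ the fusion system of $B$ on $D$. Theorem \ref{main} gives the following bound for arbitrary blocks.

\begin{corollary}\label{cor:general}
Let $A_1,\dots,A_m$ be elementary abelian subgroups of $D$ such that every elementary abelian subgroup of $D$ is $\calF$-conjugate to a subgroup of some $A_i$. Then
\[
\rk\Out^0(B)\le \rk A_1+\dots+\rk A_m .
\]
In particular, if one may take $m=1$, then $\rk \Out^0(B)$ is at most the $p$-rank of $D$.
\end{corollary}

For abelian defect groups, further work gives the bound predicted by Brou\'e's conjecture.

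\begin{theorem}\label{thm:abelian}
Suppose that $D$ is abelian. Let $E$ be the inertial quotient of $B$, let $B'$ be the Brauer correspondent of $B$ in $N_G(D)$, and let $s$ be the number of simple summands of the $kE$-module $k\otimes_{\mathbb F_p}D/\Phi(D)$, counted with multiplicity. Then
\[
\rk\Out^0(B)\ \le\ s\ =\ \rk\Out^0(B').
\]
\end{theorem}

\begin{corollary}\label{cor:unique}
Suppose that $D$ is abelian and that $E$ acts absolutely irreducibly on $D/\Phi(D)$. Then any two non-inner gradings on $B$ define cocharacters of $\Out^0(B)$ that are conjugate up to rescaling. The weight they induce on $R(B)$ is a non-zero rational multiple of the cohomological degree.
\end{corollary}

Brou\'e's conjecture predicts equality in Theorem \ref{thm:abelian}. The reverse inequality is a statement about the existence of gradings, and we do not prove it. We also do not know whether the $p$-rank of $D$ bounds $\rk\Out^0(B)$ for every block.

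\subsection{Related results in the literature}
The equality $\rk\Out^0(B)=\rk\Out^0(B')$ follows from \cite{Rou2} whenever a stable equivalence of Morita type between $B$ and $B'$ is known. Bogdanic determined the maximal tori for Brauer tree algebras \cite{Bog1} and for dihedral blocks \cite{Bog2}, using presentations by quivers and relations. For general blocks, the upper bounds known to us are of a different kind. The rank is at most $\dim\HH^1(B)$, which is bounded in terms of the defect by Kessar and Linckelmann \cite{KL}. It is also bounded in terms of the Gabriel quiver, see \cite{BR}.

The map $x\mapsto x^{\otimes p}$ on the subdivided Hochschild complex goes back to B\"okstedt, Hsiang and Madsen \cite{BHM}, and underlies Kaledin's noncommutative Cartier map \cite{Kal}. Proposition \ref{prop:density} is a form of the localization theorems of Quillen \cite{Qui}, Lannes \cite{Lan}, and Dwyer and Wilkerson \cite{DW}. We include a direct proof of the form that we need. The vanishing of $\HH^1$ for $p$-adic blocks is the basis of Eisele's work on Picard groups \cite{Eis}. Section \ref{sec:abelian} uses Brauer homomorphisms on Hochschild cohomology, as studied by Pakianathan and Witherspoon \cite{PW}. The elements constructed in Proposition \ref{prop:associated} are cohomological versions of those that define Brauer's lower defect groups.

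\subsection{Conventions}
Tensor products and cohomology are taken over $k$ unless stated otherwise. Algebraic groups are reduced. We write $b$ for the identity of $B$, and $\calO$ for the ring of Witt vectors of $k$. We identify $\HH^*(B)$ with $\rH^*(G,B)$, where $G$ acts by conjugation. We refer to \cite{Ben} for group cohomology and to \cite{LinBook} for block theory.

\section{Weights on Hochschild homology and cohomology}\label{sec:weights}

In this section we fix a $\Z$-grading $B=\bigoplus_w B_w$ and carry out Steps 1 and 3.

\subsection{Duality and finiteness}
The weight of a homogeneous Hochschild chain $a_0\otimes\dots\otimes a_n$ is the sum of the weights of the $a_i$. A Hochschild cochain has weight $w$ if it raises weights by $w$. Inner automorphisms act trivially on $\HH^*(B)$ and $\HH_*(B)$, so these weights depend only on the induced cocharacter of $\Out^0(B)$.

\begin{lemma}\label{lem:duality}
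There is an integer $\gamma$ such that $\HH^n(B)_w$ is dual to $\HH_n(B)_{\gamma-w}$ for all $n$ and $w$.
\end{lemma}

\begin{proof}
Since $B$ is symmetric, the graded module $(B/[B,B])^*$ is free of rank one over $Z(B)$, and its generators are the symmetrizing forms. The ring $Z(B)$ is local, so some homogeneous component of a generator is again a generator. Thus there is a symmetrizing form $\tau$ that vanishes on $B_w$ for all $w$ except one value $\gamma$. The formula
\[
\langle f,\,a_0\otimes\dots\otimes a_n\rangle=\tau\big(a_0f(a_1\otimes\dots\otimes a_n)\big)
\]
identifies the Hochschild cochain complex with the dual of the chain complex. It pairs weight $w$ with weight $\gamma-w$.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $R(B)$ is concentrated in weight zero, then only finitely many weights occur in $\HH^*(B)$.
\end{lemma}

\begin{proof}
By the Evens--Venkov theorem, $\HH^*(B)$ is a finitely generated graded-commutative algebra. Choose finitely many generators that are homogeneous for both degree and weight. By assumption, those of non-zero weight are nilpotent. Hence the non-zero monomials in the generators have finitely many weights.
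\end{proof}

\subsection{Lifting a grading to characteristic zero}

\begin{proposition}\label{prop:rigid}
If $\HH^2(B)$ is concentrated in weight zero, then the grading is inner.
\end{proposition}

\begin{proof}
We first normalize the grading. Write $b=e_1+\dots+e_l$ as a sum of orthogonal primitive idempotents of $B_0$. They remain primitive in $B$ \cite{GG}. Given integers $n_i$, we may add $n_i-n_j$ to all weights in $e_iBe_j$. This multiplies our cocharacter by an inner one, so it affects neither the hypothesis nor the conclusion. Since $B$ is indecomposable, the graph with an edge between $i$ and $j$ whenever $e_iBe_j\neq0$ is connected. Choose a spanning tree, and for each of its edges a non-zero homogeneous element in the corresponding $e_iBe_j$. We may choose the $n_i$ so that all these elements have weight zero.

If now $B=B_0$, we are done. Otherwise, divide all weights by their greatest common divisor. We may then assume that some weight of $B$ is not divisible by $p$, and we will derive a contradiction.

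Let $\widehat B$ be the block of $\calO G$ that lifts $B$. Lift a homogeneous basis of $B$ to make $\widehat B$ a graded $\calO$-module. Write its multiplication as $\mu_0+\mu'$, where $\mu_0$ has weight zero and $\mu'$ is the sum of the components of non-zero weight. Suppose that $\mu'=p^n\nu$ with $n\ge1$; initially this holds for $n=1$. Take the components of non-zero weight in the associativity equation, modulo $p^{n+1}$. They say that the reduction $\overline\nu$ is a Hochschild $2$-cocycle of $B$. It has no component of weight zero, so $\overline\nu=\delta\overline f$ for some linear endomorphism $f$ of $\widehat B$. After changing the basis by $\id-p^nf$, we have $\mu'\equiv0$ modulo $p^{n+1}$. These changes of basis converge, and in the limit we obtain an algebra grading of $\widehat B$ that lifts the grading of $B$.

Let $\xi$ be the derivation of $B$ that acts on $B_w$ as multiplication by $w$. We have just shown that it lifts to a derivation of $\widehat B$. Now $\HH^1(\widehat B)$ is a direct summand of
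\[
\HH^1(\calO G)\cong\bigoplus_{g}\Hom(C_G(g),\calO)=0,
\]
where $g$ runs over representatives of the conjugacy classes. Hence $\xi=[a,-]$ for some $a\in B$. Since $\xi(e_i)=0$, the element $a$ commutes with each $e_i$. The algebra $e_iBe_i$ is local, so $ae_i$ is the sum of a scalar multiple $\alpha_ie_i$ and a nilpotent element. Thus the only eigenvalue of $\xi$ on $e_iBe_j$ is $\alpha_i-\alpha_j$. The edges of the spanning tree show that all the $\alpha_i$ are equal. So every weight of $B$ is divisible by $p$, which is a contradiction.
\end{proof}

\section{A Tate construction and multiplication of weights by $p$}\label{sec:tate}

In this section we prove the following result. Throughout, $A=kG$.

\begin{theorem}\label{thm:frobenius}
For any $\Z$-grading of the algebra $A$, if $\HH_*(A)_w\ne0$ then $\HH_*(A)_{pw}\neq0$.
\end{theorem}

\subsection{The subdivided Hochschild complex}
Let $C=\langle c\rangle$ be a cyclic group of order $p$. Denote by $Z$ the cyclic bar construction, with $Z_n=A^{\otimes(n+1)}$, and by $Y$ its $p$-fold edgewise subdivision \cite[\S1]{BHM}. Explicitly,
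\[
Y_n=(Z_n)^{\otimes p},
\]
and $c$ permutes the $p$ blocks cyclically. For $i<n$, the face $d_i$ acts in each block as it does on $Z_n$. The face $d_n$ multiplies the last factor of each block into the first factor of the next block. We also write $Y$ for the associated chain complex of $kC$-modules.

Subdivision does not change the homology of a simplicial vector space. Applying this in each weight, we see that $Y$ is a direct sum of complexes of $kC$-modules $Y(v)$, $v\in\Z$, with
\begin{equation}\label{eq:subdivision}
\rH_*(Y(v))\cong\HH_*(A)_v .
\end{equation}

For a $kC$-module $M$, put $\overline M=M^C/(1+c+\dots+c^{p-1})M$. We apply this functor to complexes term by term. For any vector space $V$, the map $x\mapsto x^{\otimes p}$ is a Frobenius-semilinear bijection $V\to\overline{V^{\otimes p}}$. For $V=Z_n$, these bijections multiply weights by $p$. They commute with the face maps, as one sees on pure tensors. Hence there are semilinear isomorphisms
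\begin{equation}\label{eq:cartier}
\HH_n(A)_w\cong\rH_n\big(\overline{Y(pw)}\big).
\end{equation}
So far we have not used that $A$ is a group algebra. We will use it to pass from \eqref{eq:cartier} to \eqref{eq:subdivision}.

\subsection{Localization in the group basis}
Fix a non-zero class $u\in\rH^2(C)$ and put $\hH=\rH^*(C)[u^{-1}]$.

\begin{definition}
For a non-negatively graded chain complex $M$ of finite-dimensional $kC$-modules, put
\[
\hH(M)=\Ext^*_{kC}(M,k)[u^{-1}].
\]
We write $M^{\le n}$ for the subcomplex formed by the terms of degree at most $n$.
\end{definition}

Note that $\hH(M)=0$ if $M$ is acyclic, and also if $M$ is a bounded complex of free modules.

The group basis gives $Y=kX$ for a simplicial $C$-set $X$ with $X_n=G^{p(n+1)}$. Let $F=X^C$ be its fixed simplicial subset. We have $\hH(kF)=\hH\otimes\rH^*(F)$.

\begin{proposition}\label{prop:density}
For every $n$, restriction to $F$ followed by projection gives a surjection
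\[
\hH(Y)\longrightarrow\hH\otimes\rH^{\le n}(F).
\]
\end{proposition}

We prove this in Appendix \ref{appendix}. Its statement involves $F$, which need not be compatible with a grading. The following consequence does not involve $F$.

\begin{proposition}\label{prop:summand}
Let $M$ be a direct summand of the complex of $kC$-modules $Y$. If $M$ is acyclic, then so is $\overline M$.
\end{proposition}

\begin{proof}
The terms of $Y/kF$ are free $kC$-modules. Hence restriction gives isomorphisms
\[
\hH(Y^{\le n})\cong\hH\otimes\rH^*\big((kF)^{\le n}\big).
\]
Under these, the image of $\hH(Y^{\le n+1})\to\hH(Y^{\le n})$ is $\hH\otimes\rH^{\le n}(F)$. By Proposition \ref{prop:density}, it is equal to the image of $\hH(Y)\to\hH(Y^{\le n})$. This equality of images passes to direct summands. Since $\hH(M)=0$, we conclude that
\begin{equation}\label{eq:zero}
\hH(M^{\le n+1})\longrightarrow\hH(M^{\le n})\quad\text{is zero for every }n.
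\end{equation}

Each term $M_i$ is a direct summand of a permutation module, so it is a sum of trivial and free modules. For such a module, restriction along $M_i^C\subset M_i$ induces a natural isomorphism $\hH(M_i)\cong\hH\otimes(\overline{M_i})^*$, as one checks on $k$ and on $kC$. Filtering $M^{\le m}$ by degree thus gives a spectral sequence converging to $\hH(M^{\le m})$, with finitely many columns
\[
E_2^{i}=\hH\otimes\rH_i\big(\overline M^{\,\le m}\big)^*,\qquad 0\le i\le m.
\]

Suppose that $\overline M$ is not acyclic, and let $n$ be minimal with $\rH_n(\overline M)\ne0$. For $m=n$ and $m=n+1$, the columns with $i<n$ vanish. So both spectral sequences degenerate at $E_2$. On the column $i=n$, the map between them is induced by the dual of the surjection
\[
\rH_n\big(\overline M^{\,\le n}\big)\longrightarrow\rH_n\big(\overline M^{\,\le n+1}\big)=\rH_n(\overline M).
\]
This map is non-zero, which contradicts \eqref{eq:zero}.
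\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frobenius}]
If $\HH_*(A)_{pw}=0$, then $Y(pw)$ is acyclic by \eqref{eq:subdivision}. By Proposition \ref{prop:summand}, so is $\overline{Y(pw)}$. Then $\HH_*(A)_w=0$ by \eqref{eq:cartier}.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
The implication (1)$\Rightarrow$(4) is clear, (4)$\Rightarrow$(3) is Lemma \ref{lem:bounded}, and (2)$\Rightarrow$(1) is Proposition \ref{prop:rigid}.

Assume (3). By Lemma \ref{lem:duality}, only finitely many weights occur in $\HH_*(B)$. Extend the grading to $kG$ by placing the other blocks in weight zero. Then $\HH_*(kG)_w=\HH_*(B)_w$ for $w\ne0$. If some $w\neq 0$ occurred, then Theorem \ref{thm:frobenius} would show that $p^jw$ occurs for all $j\ge0$. Hence $\HH_*(B)$ is concentrated in weight zero. By Lemma \ref{lem:duality}, $\HH^*(B)$ is concentrated in the single weight $\gamma$. The unit has weight zero, so $\gamma=0$ and (2) holds.

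Finally, every cocharacter of $\Out^0(B)$ has a positive multiple that lifts to $\Aut(B)$. So (4)$\Rightarrow$(1) shows that the kernel of the action on $R(B)$ contains no non-trivial torus. Its identity component is therefore unipotent.
\end{proof}

\begin{remark}\label{rem:rank}
Let $T\subset\Aut(B)$ be a torus that maps onto a maximal torus of $\Out^0(B)$. Then $R(B)$ is graded by the character group $X(T)$. By Theorem \ref{main}, a subtorus of $T$ acts trivially on $R(B)$ exactly when it lies in $\Inn(B)$. Hence $\rk\Out^0(B)$ is the rank of the subgroup of $X(T)$ generated by the characters that occur in $R(B)$.
\end{remark}

Let $\rH^*(D,\calF)$ be the algebra of $\calF$-stable elements of $\rH^*(D)$. We will use the following result.

\begin{theorem}[Linckelmann {\cite{Lin}}]\label{thm:linck}
There is an isomorphism of graded algebras between $R(B)$ and the quotient of $\rH^*(D,\calF)$ by its nilpotent elements.
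\end{theorem}

For an abelian $p$-group $Q$, write $S_Q$ for $\rH^*(Q)$ modulo nilpotent elements. It is a polynomial ring in $\rk Q$ variables.

\begin{proof}[Proof of Corollary \ref{cor:general}]
A stable element that is nilpotent on each $A_i$ is nilpotent on all elementary abelian subgroups of $D$. It is then nilpotent, by Quillen's theorem \cite{Qui}. So $R(B)$ embeds in $\prod_iS_{A_i}$, and each minimal prime $\mathfrak p$ of $R(B)$ is the kernel of one of the maps $R(B)\to S_{A_i}$. Minimal primes are homogeneous for the $X(T)$-grading. In the graded domain $R(B)/\mathfrak p$, non-zero homogeneous elements with linearly independent characters are algebraically independent. Hence the characters of $R(B)/\mathfrak p$ span a group of rank at most $\rk A_i$. Since $R(B)$ is reduced, the result follows from Remark \ref{rem:rank}.
\end{proof}

\section{Blocks with abelian defect groups}\label{sec:abelian}

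In this section $D$ is abelian of rank $r$. Fix a maximal $B$-Brauer pair $(D,e_D)$, and for $Q\le D$ let $(Q,e_Q)$ be the Brauer pair contained in it. The group $E=N_G(D,e_D)/C_G(D)$ has order prime to $p$ and controls fusion. Put $S=S_D$. Theorem \ref{thm:linck} gives $R(B)\cong S^E$.

The group $D$ is a direct product of $E$-stable homocyclic subgroups. It follows that $S=\Sym(V)$ for a faithful $kE$-module $V$ that is defined over $\mathbb F_p$ and isomorphic to the dual of $k\otimes_{\mathbb F_p} D/\Phi(D)$. In particular, $V$ has $s$ simple summands. If $p$ is odd, then $S_Q$ is the ring of polynomial functions on $k\otimes_{\mathbb F_p}\Omega_1(Q)$, naturally in $Q$.

Our aim is to extend gradings from $S^E$ to $S$. This is not automatic when $E$ contains pseudo-reflections, that is, non-identity elements that fix a hyperplane pointwise. For instance, $S^E$ may be a polynomial ring with $r>s$ generators. We will show that the reflecting hyperplanes can be recovered from the ring $\HH^*(B)$.

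\subsection{Brauer homomorphisms}
For $Q\le D$, let $\Br_Q\colon kG\to kC_G(Q)$ be the projection along the group basis. It is a map of $kQ$-modules. Define $\rho_Q$ as the composite
\[
\rH^*(G,B)\xrightarrow{\ \res\ }\rH^*(Q,kG)\xrightarrow{\ \Br_Q\ }\rH^*(Q)\otimes kC_G(Q)\longrightarrow S_Q\otimes kC_G(Q).
\]
Its image is fixed by $N_G(Q)$, so it lies in $S_Q\otimes Z(kC_G(Q))$. Let $\varepsilon_Q\colon Z(kC_G(Q))\to k$ be the central character of $e_Q$, and put $\pi_Q=(\id\otimes\varepsilon_Q)\circ\rho_Q$.

\begin{lemma}\label{lem:brauer}
\begin{enumerate}
\item The map $\rH^*(Q,kG)\to S_Q\otimes kC_G(Q)$ is multiplicative and vanishes on transfers from proper subgroups of $Q$. In particular, $\pi_Q$ is a ring homomorphism.
\item $\pi_Q=\res^D_Q\circ\,\pi_D$.
\item $\pi_D$ induces an isomorphism $R(B)\to S^E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P<Q$ be a proper subgroup. By the Mackey formula, a transfer from $\rH^*(P)$ to $\rH^*(Q)$ restricts to zero on $\Omega_1(Q)$, so it is nilpotent. This gives the vanishing statement. The transfers from proper subgroups span an ideal of $\rH^*(Q,kG)$. This ideal contains the summand $\rH^*(Q,\ker\Br_Q)$, because $\ker\Br_Q$ is a sum of modules induced from proper subgroups. The complementary summand $\rH^*(Q)\otimes kC_G(Q)$ is a subalgebra. Multiplicativity follows.

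(2) The definitions give $(\res\otimes\id)\circ\rho_D=(\id\otimes\Br_D)\circ\rho_Q$. As $D\le C_G(Q)$, the map $\Br_D$ restricts to a ring homomorphism $Z(kC_G(Q))\to Z(kC_G(D))$. We have $\Br_D(e_Q)e_D=e_D$, and so $\varepsilon_D\circ\Br_D=\varepsilon_Q$ on this centre.

(3) The image of $\pi_D$ lies in $S^E$. It contains the image of restriction from $\rH^*(G)$, over which $S$ is finite. So it has Krull dimension $r$. By Theorem \ref{thm:linck}, $R(B)$ is a domain of dimension $r$ with the same Hilbert series as $S^E$. Hence the map $R(B)\to S^E$ is injective, and therefore bijective.
\end{proof}

From now on we identify $R(B)$ with $S^E$ through $\pi_D$.

\subsection{Reflecting hyperplanes as associated primes}
The non-trivial eigenvalue of a pseudo-reflection in $E$ is its determinant, which lies in $\mathbb F_p^\times$. So there are no pseudo-reflections when $p=2$. In this subsection we assume that $p$ is odd and that $\sigma\in E$ is a pseudo-reflection. Put $Q=C_D(\sigma)$. Then $D=Q\times[D,\sigma]$, where $[D,\sigma]$ is cyclic and non-trivial. The kernel of $S\to S_Q$ is the ideal of the hyperplane fixed by $\sigma$. Write
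\[
G_Q=C_G(Q),\qquad N_Q=N_G(Q,e_Q).
\]

\begin{lemma}\label{lem:trace}
There is an element $a\in kG_Qe_Q$ with $\Tr_Q^{G_Q}(a)\ne0$.
\end{lemma}

\begin{proof}
The block $e_Q$ of $G_Q$ has defect group $D$ and inertial quotient $C_E(Q)$. Since $Q$ is a central $p$-subgroup of $G_Q$, the image $\overline e$ of $e_Q$ is a block of $\overline G=G_Q/Q$ whose fusion system is the quotient by $Q$ of that of $e_Q$ \cite{LinBook}. Thus $\overline e$ has cyclic defect group $D/Q$. Its inertial index is at least two, because $\sigma$ acts non-trivially on $D/Q$. By the theory of cyclic blocks \cite{Dad}, its Cartan matrix has elementary divisors $|D/Q|,1,\dots,1$, where $1$ occurs at least once. So there are primitive idempotents $i,j\in k\overline G\overline e$ such that $\dim ik\overline Gj$ is prime to $p$.

Let $\tau$ be the standard symmetrizing form of $k\overline G$. Computing the trace of $y\mapsto iyj$ in the group basis gives
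\[
0\ne\sum_{g\in\overline G}\tau(g^{-1}igj)=\tau\big(\Tr_1^{\overline G}(i)\,j\big).
\]
Take for $a$ any preimage of $i$ in $kG_Qe_Q$. Then $\Tr_Q^{G_Q}(a)$ maps to $\Tr_1^{\overline G}(i)\neq0$.
\end{proof}

Let $\calH$ be the even part of $\HH^*(B)$. It is a commutative noetherian ring with reduced quotient $R(B)$.

\begin{proposition}\label{prop:associated}
The kernel $\mathfrak p$ of $\pi_Q\colon\calH\to S_Q$ is an associated prime of $\calH$.
\end{proposition}

\begin{proof}
Choose $a$ as in Lemma \ref{lem:trace} and put $z=\Tr_Q^{G_Q}(a)$. The $p'$-group $N_Q/G_Q$ acts faithfully on $\Omega_1(Q)$, and hence on $S_Q$. Apply the normal basis theorem to the fraction field of $S_Q$ and clear denominators by an invariant. This gives an even, possibly inhomogeneous, class $\zeta\in\rH^*(Q)$ whose conjugates under $N_Q/G_Q$ are linearly independent in $S_Q$. Define
\[
x=\tr_Q^G(\zeta\otimes ab)\in\calH .
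\]

We compute $\rho_Q(x)$ by the Mackey formula. The double cosets outside $N_G(Q)$ give transfers from proper subgroups of $Q$, which vanish by Lemma \ref{lem:brauer}(1). The elements of $N_G(Q)$ outside $N_Q$ move $e_Q$ to an orthogonal idempotent. Therefore
\[
\rho_Q(x)e_Q=\sum_{g\in N_Q/G_Q}{}^g\zeta\otimes{}^gz\ \neq\ 0 .
\]
If $y\in\calH\setminus\mathfrak p$, then $\rho_Q(y)e_Q$ is the sum of $\pi_Q(y)\otimes e_Q$ and a nilpotent element. So it is a non-zero-divisor in $S_Q\otimes Z(kG_Qe_Q)$, and $yx\ne0$. This shows that $\Ann(x)\subset\mathfrak p$.

On the other hand, $x$ is a transfer from $Q$. So it is annihilated by every class of $\rH^*(G)$ that restricts to zero on $Q$. Since $\calH$ is finite over the even part of $\rH^*(G)$, we get
\[
\dim\calH/\Ann(x)\le r-1=\dim\calH/\mathfrak p .
\]
Thus $\mathfrak p$ is minimal over $\Ann(x)$, and so it is an associated prime of $\calH$.
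\end{proof}

\subsection{Extending gradings to the polynomial ring}
We again allow $p$ to be any prime. Let $T$ be as in Remark \ref{rem:rank}. Grade $R=R(B)=S^E$ by $X(T)\times\Z$, where the second factor is the cohomological degree. Let $L$ be the subgroup generated by the degrees that occur in $R$.

\begin{proposition}\label{prop:extend}
The group $L$ has rank at most $s$.
\end{proposition}

\begin{proof}
Let $R'$ be the localization of $R$ at all non-zero homogeneous elements. Then $R'\cong K[L]$ is a Laurent polynomial ring over the field $K=R'_0$. Put $S'=S\otimes_RR'$. This is a normal domain with invariant ring $(S')^E=R'$.

A height one prime $\mathfrak q$ of $S$ can ramify over $R$ only if it is the ideal of a reflecting hyperplane. In that case, Lemma \ref{lem:brauer}(2) and Proposition \ref{prop:associated} show that $\mathfrak q\cap R$ is the image of an associated prime of $\calH$. Associated primes of a ring graded by a lattice are homogeneous. So the non-zero ideal $\mathfrak q\cap R$ is homogeneous, and it becomes the unit ideal in $R'$. By purity of the branch locus, $S'$ is an \'etale Galois extension of $R'$. Its group $E$ has order prime to $p$.

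Over a separably closed field, every connected Galois \'etale cover of a torus of degree prime to $p$ is dominated by the $m$-th power map, for some $m$ prime to $p$; see, for example, \cite{BS}. Hence there are such an $m$ and a finite Galois extension $K_1/K$ for which $S'$ embeds over $R'$ in $K_1[\frac1mL]$. The Galois group of $K_1[\frac1mL]$ over $K[L]$ is
\[
\mathrm{Gal}(K_1/K)\times\Hom\big(\tfrac1mL/L,\,k^\times\big),
\]
and it preserves the $\frac1mL$-grading. Since $S'$ is the ring of invariants of a subgroup, it is a graded subring, and $E$ acts on it by graded automorphisms. The ring $S$ is the integral closure of $R$ in $S'$, so it is graded as well \cite[\S2.3]{SH}. We have thus extended the grading of $R$ to an $E$-invariant $\frac1mL$-grading of $S$.

Let $S_+\subset S$ and $R_+\subset R$ be the ideals of positive cohomological degree. The ideal $S_+$ is the radical of $R_+S$, so it is homogeneous for the new grading. The homogeneous components of $S_+/S_+^2\cong V$ are $kE$-submodules. Hence at most $s$ degrees occur in it. Every non-zero homogeneous element of $S$ has non-zero image in some $S_+^j/S_+^{j+1}$, so its degree is a sum of these degrees. Therefore $L$ has rank at most $s$.
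\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
By Remark \ref{rem:rank}, $\rk\Out^0(B)$ is the rank of the projection of $L$ to $X(T)$. This is at most $s$ by Proposition \ref{prop:extend}. The block $B'$ has the same defect group and inertial quotient as $B$, so the same bound holds for $B'$.

It remains to show that $\rk\Out^0(B')\ge s$. This computation is standard, and we include it for completeness. By K\"ulshammer's theorem \cite{Kul}, $B'$ is Morita equivalent to a twisted group algebra $A'=k_\alpha(D\rtimes E)$, with $\alpha$ inflated from $E$. Write $D$ as a product of $E$-stable homocyclic groups $D_j$ of exponent $q_j$. Choose an $E$-stable complement $U_j$ to the square of the radical in the radical of $kD_j$. Then $kD_j$ is the quotient of $\Sym(U_j)$ by the $q_j$-th powers of the elements of $U_j$. Decompose the $U_j$ into simple $kE$-modules, and list all the summands as $W_1,\dots,W_s$. Scaling each $W_i$ by a factor $t_i$ and fixing $k_\alpha E$ defines an action of $\Gm^s$ on $A'$.

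Suppose that $(t_1,\dots,t_s)$ acts as an inner automorphism. Let $J$ be the radical of $A'$. On $J/J^2=\bigoplus_iW_i\otimes k_\alpha E$, this automorphism acts as conjugation by a central unit $\sum_f\lambda_ff$ of $k_\alpha E$, where $f$ runs over the central primitive idempotents. Fix $i$. For each $f$ there is an $f'$ with $f'(W_i\otimes k_\alpha E)f\ne0$, and then $t_i=\lambda_{f'}/\lambda_f$. Iterating, we reach a cycle of idempotents, of some length $\ell\le|E|$. This gives $t_i^\ell=1$. Hence $\Gm^s\to\Out^0(A')$ has finite kernel. Since $\Out^0$ is a Morita invariant, the result follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unique}]
Here $s=1$, so $\Out^0(B)$ has rank at most one. The first statement follows from the conjugacy of maximal tori. Given a non-inner grading, choose $T$ to contain the image of its cocharacter. By Proposition \ref{prop:extend}, the group $L$ has rank one, so the weight on $R(B)$ is proportional to the cohomological degree. The factor is non-zero by Theorem \ref{main}.
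\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:density}}\label{appendix}

\subsection{Reduction to the cohomology of a wreath product}
Let $\Gamma=G^p\rtimes C$ be the wreath product. We regard $G$ as the diagonal subgroup of $G^p$. The centralizer of $c$ in $\Gamma$ is $\Delta=C\times G$.

The simplicial set $X$ is the cyclic bar construction of the group $G^p$ with coefficients in the biset $\Sigma=G^p$, whose left action is twisted by the cyclic shift. The map
\[
(x,h_1,\dots,h_n)\longmapsto(h_1\cdots h_n\cdot x;\ h_1,\dots,h_n)
\]
identifies $X$ with the nerve of the groupoid given by the conjugation action of $G^p$ on $\Sigma$. It commutes with $C$, and the two actions make $\Sigma$ into a $\Gamma$-set. Under this identification, $F$ is the nerve of the groupoid given by the action of $G$ on $\Sigma^C$. Passing to Borel constructions, we identify the restriction $\Ext^*_{kC}(Y,k)\to\Ext^*_{kC}(kF,k)$ with the restriction in equivariant cohomology
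\[
\rH^*_\Gamma(\Sigma)\longrightarrow\rH^*_\Delta(\Sigma^C)=\rH^*(C)\otimes\rH^*_G(\Sigma^C).
\]
So Proposition \ref{prop:density} is a special case of the next lemma.

\subsection{A transfer argument}

\begin{lemma}
For every finite $\Gamma$-set $\Sigma$ and every $n$, the map
\[
\rH_\Gamma^*(\Sigma)[u^{-1}]\longrightarrow\hH\otimes\rH_G^{\le n}(\Sigma^C)
\]
is surjective. Here $u$ acts by inflation along $\Gamma\to C$, and the target is regarded as a quotient of $\hH\otimes\rH_G^*(\Sigma^C)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a faithful complex character of $C$. We may assume that $u$ is its first Chern class modulo $p$. Let $\theta\in\rH^{2|G|}(\Delta)$ be the top Chern class modulo $p$ of the external tensor product of $\chi$ with the regular representation of $G$. It has the following two properties.
\begin{enumerate}
\item[(a)] The restriction of $\theta$ to $C$ is $u^{|G|}$.
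\item[(b)] If $y\in G$ has order $p$, then the restriction of $\theta$ to $\langle cy\rangle$ is zero.
\end{enumerate}
Property (b) holds because the restricted representation contains a trivial summand.

Take $x\in\rH^*_\Delta(\Sigma^C)$ and extend it by zero to a class in $\rH^*_\Delta(\Sigma)$. Consider the transfer $\tr_\Delta^\Gamma(\theta^{n+1}x)$. By the Mackey formula, its restriction to $\rH^*_\Delta(\Sigma^C)$ is $\theta^{n+1}x$ plus one term for each double coset $\Delta g\Delta\neq\Delta$. This term has the form
\[
\tr_{\Delta_g}^\Delta\big(({}^g\theta)^{n+1}x_g\big),
\qquad\Delta_g=\Delta\cap g\Delta g^{-1},\quad x_g\in\rH^*_{\Delta_g}(\Sigma^C),
\]
where ${}^g\theta$ is restricted to $\Delta_g$. We claim that it lies in $\rH^*(C)\otimes\rH_G^{>n}(\Sigma^C)$.

Suppose first that $c\notin\Delta_g$. Then $C\times\Delta_g$ is a subgroup of $\Delta$, and $C$ acts trivially on $\Sigma^C$. So restriction from $C\times\Delta_g$ to $\Delta_g$ is surjective on the equivariant cohomology of $\Sigma^C$. Restriction followed by transfer is multiplication by $p$. Hence the transfer from $\Delta_g$ to $C\times\Delta_g$ is zero, and the term vanishes.

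Suppose next that $c\in\Delta_g$. Then $\Delta_g=C\times G_g$ for a subgroup $G_g\le G$. The element $g^{-1}cg$ lies in $\Delta$, has order $p$, and maps to $c$ under $\Gamma\to C$. It is different from $c$, since $g\notin\Delta$. So it equals $cy$ for some $y\in G$ of order $p$. By (b), the class ${}^g\theta$ restricts to zero on $C$, that is, it lies in $\rH^*(C)\otimes\rH^{>0}(G_g)$. Thus $({}^g\theta)^{n+1}x_g$ lies in $\rH^*(C)\otimes\rH^{>n}_{G_g}(\Sigma^C)$. The transfer to $\Delta$ is $\id\otimes\tr_{G_g}^G$, and the claim follows.

The image of our map therefore contains $\theta^{n+1}x$ for every $x$. It is also stable under $u^{\pm1}$. By (a), the class $\theta$ acts on $\hH\otimes\rH_G^{\le n}(\Sigma^C)$ as $u^{|G|}$ plus a nilpotent operator, so it acts invertibly. Hence the map is surjective.
\end{proof}

\end{document}
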